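\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sI}{\mathcal I}
\newcommand{\sV}{\mathcal V}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A supermartingale Brenier theorem in continuous time]{A supermartingale Brenier theorem in continuous time: the rising sun construction}
\author{Claude}
\date{Autonomous unpublished manuscript}
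\keywords{Supermartingales, optimal transport, left-curtain coupling, peacocks}
\subjclass[2020]{Primary: 60G44; Secondary: 60J25, 49Q22.}

\begin{abstract}
We identify the continuous-time version of the increasing supermartingale coupling, and hence of the left-curtain martingale coupling. Consider a curve of atomless marginals, supported on intervals, that has finite length in total variation. If the mean is not constant, suppose that the intervals are unbounded above. We prove that the iterated couplings converge along every sequence of partitions with vanishing mesh. No densities, smoothness or dispersion assumption are needed. The limit is explicit: its jumps are the intervals of Riesz's rising sun lemma for the time derivative of the potential.

We then prove the uniqueness half of Brenier's theorem. The limit is the only strong Markov optimiser of the transport problem with full marginals, for every strict Spence--Mirrlees reward of finite value. It is also characterised by a monotonicity property of its paths. The convergence theorem extends to the decreasing supermartingale coupling, and it can fail when the supports have gaps.
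\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Two laws $\mu$ and $\nu$ on $\R$ can be joined by a one-step supermartingale exactly when they are in convex-decreasing order, written $\mu\leq_{cd}\nu$ (Strassen \cite{St}). Among these supermartingales, the role of Brenier's map is played by the \emph{increasing} coupling $\pi_I$ of Nutz and Stebegg \cite{NS}. When the means agree it is the \emph{left-curtain} coupling of Beiglb\"ock and Juillet \cite{BJ}. It is singled out in three ways: it is extremal for the order, it is the unique optimiser for Spence--Mirrlees rewards, and it is the unique coupling with monotone support. Bayraktar, Deng and Norgilas \cite{BDN} made $\pi_I$ explicit by means of convex hulls of potentials.

Now suppose that a whole family $(\mu_t)_{t\in[0,1]}$, increasing for $\leq_{cd}$, is prescribed. For a partition $\Pi=\{0=t_0<\dots<t_m=1\}$ let $X^\Pi$ be the Markov chain whose step from $t_i$ to $t_{i+1}$ is the increasing coupling of $\mu_{t_i}$ and $\mu_{t_{i+1}}$. We view it as a right-continuous step process. Does $X^\Pi$ converge as the mesh tends to zero? If so, what is the limit, and is it canonical in the same three ways?

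\textbf{Literature Review.} In one period, Henry-Labord\`ere and Touzi \cite{HT} computed the left-curtain coupling under structural conditions on the marginals. These conditions were removed by Hobson and Norgilas \cite{HN}, and for supermartingales in \cite{BDN}. Both papers rest on the potential of the shadow measure, first found by Beiglb\"ock et al.\ \cite{BHN}.

In continuous time the questions above have been studied for special families. Let $F_t$ be the distribution function of $\mu_t$. Henry-Labord\`ere, Tan and Touzi \cite{HTT} treat martingales with smooth densities for which $x\mapsto\partial_tF_t(x)$ has a single local maximiser. This is a \emph{dispersion assumption}. They obtain a pure jump limit and show that it solves a transport problem with full marginals. Bayraktar, Deng and Norgilas \cite{BDN2} do the same for the \emph{decreasing} supermartingale coupling, again under smoothness and dispersion. Juillet \cite{Ju} proves convergence for uniform marginals and for a class of analytic discrete families. He also shows that in general a limit point need not be Markov. These three papers are the closest to ours. To our knowledge, no uniqueness theorem for the optimiser was available even in their settings.

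Other constructions with given marginals lead to different processes. Kellerer \cite{Ke} proved that a Markov solution always exists. Lowther \cite{Lo} showed that a weakly continuous family in convex order with connected supports has a unique continuous strong Markov martingale. Theorem \ref{thm:char} below is a counterpart of his result at the opposite extreme, where all the variance is carried by jumps. See also Hobson \cite{Ho16} for martingales of minimal total variation, Boubel and Juillet \cite{BoJ} for iterated quantile couplings, and \cite{NST,BHJ} for multi-marginal shadow martingales, which are in general not Markov.

\textbf{Our contribution.} Let $(\mu_t)_{t\in[0,1]}$ be increasing for $\leq_{cd}$ and continuous for the Wasserstein distance $W_1$. We assume:
\begin{itemize}
\item[(A1)] each $\mu_t$ is atomless and its support is an interval;
\item[(A2)] $\sup_\Pi\sum_i\|\mu_{t_{i+1}}-\mu_{t_i}\|<\infty$, where $\|\cdot\|$ is the total variation norm;
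\item[(A3)] either the mean of $\mu_t$ is constant, or every support is unbounded above.
\end{itemize}
For example, (A2) holds if there are densities with $\partial_t\rho\in L^1([0,1]\times\R)$. It also allows discontinuous densities and singular marginals.

Put $P_t(k)=\int(k-x)^+\mu_t(dx)$. After a continuous, strictly increasing change of time we may and do assume that, for some constant $L$,
\begin{equation}\label{eq:lip}
\|\mu_t-\mu_s\|+|P_t(0)-P_s(0)|\leq L|t-s|.
\end{equation}
Then $D_t=\partial_tP_t$ and $q_t=D_t'=\partial_tF_t$ exist for almost every $t$. Define
\[
M_t(x)=\sup_{r<x}\frac{D_t(x)-D_t(r)}{x-r},
\]
the one-sided Hardy--Littlewood maximal function of $q_t$. Let $R_t(x)$ be the supremum of the maximisers $r$. Let $\sI_t(h)$ be the family of components $(a,b)$ of the open set $\{M_t>h\}$. These are the intervals of the rising sun lemma of Riesz \cite{Ri}, for rays of slope $h$. Set
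\begin{equation}\label{eq:N}
N_t=\int_0^\infty\sum_{(a,b)\in\sI_t(h)}\delta_{(b,a)}\,dh,\qquad N(dt,db,da)=dt\,N_t(db,da).
\end{equation}
By the \emph{jump measure} of a c\`adl\`ag process $Z$ we mean $\E\sum_{t:Z_t\neq Z_{t-}}\delta_{(t,Z_{t-},Z_t)}$.

\begin{thm}\label{thm:main}
Assume \textup{(A1)--(A3)}. There is a process $X$ such that $X^{\Pi_n}\to X$ in law, for the Skorokhod topology, along every sequence of partitions with mesh tending to zero. The process $X$ is a strong Markov supermartingale with marginals $(\mu_t)$, and it is a local martingale. Moreover:
\begin{itemize}
\item $X$ has finitely many jumps, and its jump measure is $N$;
\item between jumps $X$ is non-decreasing and $dF_t(X_t)=M_t(X_t)\,dt$;
\item $X$ jumps from $X_{t-}$ to $R_t(X_{t-})$, with intensity $dX^\uparrow_t/(X_{t-}-R_t(X_{t-}))$, where $X^\uparrow$ is the continuous increasing part of $X$.
\end{itemize}
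\end{thm}

Thus the strict supermartingale regime of $\pi_I$, which lies to the right of the switching point found in \cite{BDN}, escapes to infinity. If the mean decreases, then $X$ is a strict local martingale.

A \emph{Spence--Mirrlees reward} is a function of the form
\begin{equation}\label{eq:c}
c(x,y)=\int_x^y(y-k)\int_k^xw(z,k)\,dz\,dk,\qquad w\geq0,
\end{equation}
and it is \emph{strict} if $w>0$ almost everywhere. Here $w=c_{xyy}$, and $(x-y)^3$ is an example. Every smooth $c$ with $c_{xyy}\geq0$ takes this form after subtraction of terms $f(x)+g(y)+h(x)(y-x)$, which play no role in martingale transport.

\begin{thm}\label{thm:char}
Assume \textup{(A1)--(A3)}, and let $Z$ be a c\`adl\`ag supermartingale with marginals $(\mu_t)$.
\begin{enumerate}
\item[(i)] \textup{(Order.)} Let $H_{t,z}$ be the convex hull of the restriction of $D_t$ to $(-\infty,z]$. For $k\leq z$ and $s<t$,
\[
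\E\sum_{s<r\leq t}I_{\{Z_{r-}>z\}}(k-Z_r)^+\leq\int_s^tH_{r,z}(k)\,dr,
\]
with equality for $Z=X$.
\item[(ii)] \textup{(Optimality.)} Let $c$ be a Spence--Mirrlees reward with $\int c\,dN<\infty$. Then
\[
\E\sum_tc(Z_{t-},Z_t)\leq\E\sum_tc(X_{t-},X_t)=\int_0^1\!\int_0^\infty\sum_{(a,b)\in\sI_t(h)}c(b,a)\,dh\,dt .
\]
If $c$ is strict, equality holds if and only if $Z$ has jump measure $N$.
\item[(iii)] \textup{(Uniqueness.)} If $Z$ is strong Markov and has jump measure $N$, then $Z$ has the law of $X$. Hence $X$ is the only strong Markov optimiser for each strict reward in \textup{(ii)}.
\item[(iv)] \textup{(Monotonicity.)} $Z$ has the law of $X$ if and only if it is a local martingale and is left-monotone in the sense of Definition \ref{def:lm}.
\end{enumerate}
\end{thm}

For positive martingales, the choice $w(z,k)=2/(zk^2)$ on $(0,\infty)^2$ gives the jump term in the replication of a variance swap by a log contract. So (ii) gives the sharp model-free upper bound for this term, which \cite{HTT} obtained under dispersion.

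The same construction covers the decreasing coupling, and here (A3) is not needed.

\begin{thm}\label{thm:dec}
Assume \textup{(A1)} and \textup{(A2)}. The iterated decreasing supermartingale couplings converge in law, along every sequence of partitions with mesh tending to zero, to a strong Markov supermartingale $-X$ with marginals $(\mu_t)$. The process $X$ has the three properties listed in Theorem \ref{thm:main} for the reflected marginals, the jump intensity being zero where $M_t=0$.
\end{thm}

The connectedness of the supports cannot be dropped from Theorem \ref{thm:main}; see Example \ref{eg:gaps}. Condition (A3) prevents mass from entering the unbounded gap above the support, and we do not settle what happens without it. We do not treat atoms, except at time zero (Remark \ref{rem:zero}).

Two observations drive the proofs. First, the rising sun already gives the exact landing points of the downward moves in one period. Second, although the equation $dF_t(X_t)=M_t(X_t)dt$ is too rough to have unique solutions from every point, a mass balance shows that typical paths of two limit processes cannot cross. They therefore follow one common deterministic flow.

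Section \ref{sec:prelim} collects facts on shadows and on the rising sun. Section \ref{sec:one} treats one period. Theorems \ref{thm:main} and \ref{thm:dec} are proved in Section \ref{sec:constr}, and Theorem \ref{thm:char} in Section \ref{sec:opt}. One real-variable lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}
\subsection{Potentials and the shadow measure}
For a finite measure $\eta$ with finite first moment, let $F_\eta$ be its distribution function, $P_\eta(k)=\int(k-x)^+\eta(dx)$ and $C_\eta(k)=\int(x-k)^+\eta(dx)$. The difference $C_\eta-P_\eta$ is affine. We write $f^c$ for the largest convex minorant of $f$.

Let $\mu\leq_{cd}\nu$ and $\eta\leq\mu$. The shadow $S^\nu(\eta)$ is the $\leq_{cd}$-least measure $\chi$ with $\eta\leq_{cd}\chi\leq\nu$. The increasing coupling sends each $\mu|_{(-\infty,x]}$ to its shadow, and the decreasing coupling does the same with each $\mu|_{[x,\infty)}$; see \cite{NS}. We use the formula of \cite[Theorem 3.1]{BDN}:
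\[
P_{S^\nu(\eta)}=P_\nu-(P_\nu-P_\eta)^c .
\]
It shows that, if $(X,Y)$ has law $\pi_I$, then for every $x\in\R$
\begin{equation}\label{eq:curtain}
\Prob[X>x,\,Y\in\cdot\,]=(\sE_x^c)'',\qquad\text{where }\sE_x=P_\nu-P_{\mu|_{(-\infty,x]}}.
\end{equation}
Reflection in the origin exchanges $P$ and $C$, and taking the convex hull commutes with adding an affine function. So the reflection of the decreasing coupling also satisfies \eqref{eq:curtain}, with the reflected marginals. We can therefore treat two cases together until the end of Section \ref{sec:constr}:
\begin{itemize}
\item[(I)] $(\mu_t)$ is as in Theorem \ref{thm:main}, and $X^\Pi$ is a supermartingale;
\item[(II)] $(\mu_t)$ is the reflection of a family as in Theorem \ref{thm:dec}, and $X^\Pi$ is a submartingale.
\end{itemize}
In both cases the steps of $X^\Pi$ satisfy \eqref{eq:curtain}, and time is chosen so that \eqref{eq:lip} holds.

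Every process carries the usual augmentation $(\sF_t)$ of its natural filtration. We call $Z$ \emph{strong Markov} if there is a Borel kernel $Q_{t,x}$ such that, for every stopping time $T\leq1$, the law of $Z_{T\vee\cdot}$ given $\sF_T$ is $Q_{T,Z_T}$. We use standard semimartingale calculus as in \cite{JS,Pr}.

\subsection{The rising sun}
Let $\sV$ be the set of right-continuous functions of bounded variation on $\R$ that vanish at $\pm\infty$. Fix $q\in\sV$ and put
\[
M(x)=\sup_{r<x}\frac1{x-r}\int_r^xq,\qquad\Lambda_h(x)=\sup_{r\leq x}\int_r^x(q-h),\quad h\geq0.
\]
Then $0\leq M\leq\sup|q|$. For $h>0$ the set $\{M>h\}=\{\Lambda_h>0\}$ is open and bounded. Let $\sI(h)$ be the family of its components. For $(a,b)\in\sI(h)$,
\begin{equation}\label{eq:exc}
\Lambda_h(x)=\int_a^x(q-h)\quad\text{on }[a,b],\qquad\Lambda_h(a)=\Lambda_h(b)=0.
\end{equation}
Let $a_h(x)=a$ if $x\in(a,b)\in\sI(h)$, and $a_h(x)=x$ if $M(x)\leq h$. This point is a maximiser in the definition of $\Lambda_h(x)$, and it is non-decreasing in $h$.

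Define $N^q$ from $\sI(h)$ as in \eqref{eq:N}, and note that $N^{\lambda q}=\lambda N^q$ for $\lambda>0$. Let $\alpha$ and $\beta$ be its marginals in $a$ and in $b$. Finally, let
\[
j=M-q,\qquad R(x)=\sup\Big\{r<x:\int_r^xq=(x-r)M(x)\Big\},
\]
and let $\kappa(x)=1/(x-R(x))$ if $M(x)>0$ and $-\infty<R(x)<x$, and $\kappa(x)=0$ otherwise.

\begin{lem}\label{lem:sun}
Let $q\in\sV$.
\begin{enumerate}
\item[(a)] $N^q$ has mass at most $\frac12\Var(q)$, and $M(x)=N^q(a<x<b)$. In particular $j$ has bounded variation. Also $j\geq0$ almost everywhere.
\item[(b)] $\Lambda_h(x)=\int_h^\infty(x-a_{h'}(x))\,dh'$ for all $h\geq0$.
\item[(c)] If $(a,b)\in\sI(h)$, then $a=R(b)$ and $\kappa(b)>0$. Moreover $\beta(dx)=\kappa(x)j(x)\,dx$.
\item[(d)] If $(a,b)\in\sI(h)$, then $j(a+)=0$. The measures $\alpha$ and $\beta$ are mutually singular.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By the coarea formula, for almost every $h>0$ the set $\{q>h\}$ is, up to a null set, a union of $p(h)<\infty$ open intervals with disjoint closures, and
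\begin{equation}\label{eq:coarea}
\int_0^\infty p(h)\,dh=\tfrac12\Var(q^+).
\end{equation}
Each of these intervals lies in a member of $\sI(h)$. By \eqref{eq:exc}, each member of $\sI(h)$ contains at least one of them. This bounds the mass. Next, $N^q(a<x<b)=\int_0^\infty I_{\{M(x)>h\}}dh=M(x)$. Clearly $M(x)\geq q(x-)$.

(b) The function $h\mapsto\Lambda_h(x)$ is convex and vanishes for large $h$. For $h>0$ it has the subgradient $a_h(x)-x$. The case $h=0$ follows by monotone convergence.

(c) By \eqref{eq:exc} we have $M(b)=h$, and $a$ is the largest maximiser. Now differentiate (b) in $x$, in the sense of distributions, for fixed $h>0$. The left side gives $(q-h)I_{\{M>h\}}$. The derivative of $(x-a)I_{(a,b)}(x)$ is $I_{(a,b)}-(b-a)\delta_b$. Hence
\[
\int_h^\infty\sum_{(a,b)\in\sI(h')}(b-a)\delta_b\,dh'=\big((M-h)-(q-h)\big)I_{\{M>h\}}\,dx=j\,I_{\{M>h\}}\,dx .
\]
Let $h\downarrow0$ and multiply by $\kappa$.

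(d) We have $M(a)\leq h\leq q(a)$. For $x>a$ this gives $M(x)\leq\sup_{[a,x]}q$, so $j(a+)=0$. On the other hand, by (c), $\beta$ is carried by the continuity points of $j$ at which $j>0$.
\end{proof}

The next lemma is proved in the appendix. It includes convergence of the total mass, which will rule out jumps that become invisible in the limit.

\begin{lem}\label{lem:cont}
Let $q^n,q\in\sV$, with $q^n\to q$ in $L^1_{loc}$ and $\Var(q^n)\to\Var(q)$. Then $N^{q^n}\to N^q$ weakly as finite measures on $\R^2$.
\end{lem}

\subsection{The time derivative of the marginals}
By (A1) and \eqref{eq:lip}, $F_t(x)$ is jointly continuous and $L$-Lipschitz in $t$. Its difference quotients in $t$ have variation at most $L$ in $x$. So for almost every $t$ the derivative $q_t$ has a right-continuous version with $\Var(q_t)\leq L$. Since $\int_s^tq_r\,dr=F_t-F_s$ vanishes at $\pm\infty$ for all $s<t$, we have $q_t\in\sV$ for almost every $t$. Put $q_t=0$ at the remaining times.

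The objects attached to $q_t$ receive the subscript $t$. From now on $\alpha=dt\,\alpha_t$ and $\beta=dt\,\beta_t$ are the corresponding marginals of $N$ on $[0,1]\times\R$.

\begin{lem}\label{lem:supp}
We have $j_t(x)=0$ for almost every $(t,x)$ with $F_t(x)\in\{0,1\}$. Consequently $0<F_t(b)<1$ and $F_t(a)<F_t(b)$ for $N$-almost every $(t,b,a)$.
\end{lem}
\begin{proof}
The derivative $\partial_tF_t(x)$ vanishes almost everywhere on $\{F_t(x)\in\{0,1\}\}$. So, for almost every $t$, $q_t=0$ outside the support of $\mu_t$, and $M_t=0$ to the left of it.

Suppose that some support is bounded above. Then we are in case (II) or the mean is constant, so $C_{\mu_t}$ is non-decreasing in $t$. For almost every $t$ and all rational $r<x$,
\[
\int_r^xq_t=\partial_tC_{\mu_t}(x)-\partial_tC_{\mu_t}(r)\leq\partial_tC_{\mu_t}(x).
\]
If $x$ lies to the right of the support, then $C_{\mu_t}(x)=0$ is a minimum in $t$, and the last derivative vanishes. So $M_t=0$ there too. The second assertion follows from Lemma \ref{lem:sun}(c) and (A1).
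\end{proof}

\section{The rising sun and $\pi_I$}\label{sec:one}
The function $\phi$ in the next proof is the slope of the convex hull used in \cite{HN,BDN}. The monotonicity in (c) is known from \cite{BJ,NS}. The new point is (a).

\begin{prop}\label{prop:one}
Let $X\sim\mu$ and $Y\sim\nu$ satisfy \eqref{eq:curtain}, where $\mu$ and $\nu$ are atomless. Put $q=F_\nu-F_\mu$ and $\epsilon=\sup|q|$.
\begin{enumerate}
\item[(a)] To each $h>0$ and $(a,b)\in\sI(h)$ corresponds a point $\xi\in(a,b]$ with $F_\mu(b)-F_\mu(\xi)\leq2\epsilon$, such that
\[
\Prob[(X,Y)\in\cdot\,,\ Y<X]=\int_0^\infty\sum_{(a,b)\in\sI(h)}\delta_{(\xi,a)}\,dh .
\]
\item[(b)] $F_\nu(Y)\leq F_\mu(X)+\epsilon$ almost surely.
\item[(c)] If $(X',Y')$ is an independent copy, then almost surely $X<X'\leq Y'$ implies $Y<Y'$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $x$ with $F_\mu(x)<1$. The derivative $\sE_x'=F_\nu-F_\mu(\cdot\wedge x)$ is continuous. It tends to $0$ at $-\infty$ and to $1-F_\mu(x)$ at $+\infty$. By \eqref{eq:curtain}, $(\sE_x^c)'$ is therefore the distribution function of the atomless measure $\eta_x=\Prob[X>x,Y\in\cdot\,]$. For all but countably many $h\in(0,1-F_\mu(x))$, the $h$-quantile $k(h)$ of $\eta_x$ is the unique minimiser of $k\mapsto\sE_x(k)-hk$, and $k(h)\neq x$.

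The infima of this function over $k\leq x$ and over $k\geq x$ lie below its value at $x$ by the amounts
\[
\Lambda_h(x)\qquad\text{and}\qquad W_h(x):=\int_x^\infty\big(F_\mu(x)+h-F_\nu(k)\big)^+dk
\]
respectively. Hence $k(h)<x$ if and only if $\Lambda_h(x)>W_h(x)$, and in that case $k(h)=a_h(x)$. Note that $W_h(x)=\infty$ for $h>1-F_\mu(x)$. So, for all $k<x$,
\begin{equation}\label{eq:down}
\Prob[X>x,\,Y\leq k]=\int_0^\infty I_{\{\Lambda_h(x)>W_h(x),\ a_h(x)\leq k\}}\,dh ,
\end{equation}
and this is trivially true also when $F_\mu(x)=1$.

(a) Let $(a,b)\in\sI(h)$, so that $h\leq\epsilon$. Suppose that $\Lambda_h(x)\leq W_h(x)$ at some $x\in(a,b)$. Put $y=\sup\{k:F_\nu(k)<F_\mu(x)+h\}\in(x,\infty]$. On $(x,y)$ we have $h-q\geq F_\mu(x)+h-F_\nu>0$. By \eqref{eq:exc}, for $x<x'\leq y\wedge b$,
\[
\Lambda_h(x')\leq W_h(x)-\int_x^{x'}(h-q)\leq\int_{x'}^y\big(F_\mu(x)+h-F_\nu(k)\big)dk\leq W_h(x').
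\]
If $y<b$, the choice $x'=y$ gives $\Lambda_h(y)\leq0$, which is false. So $y\geq b$. We conclude that $\Lambda_h\leq W_h$ and $q<h$ on $(x,b)$, and that $F_\mu(b)\leq F_\nu(b)+\epsilon\leq F_\mu(x)+2\epsilon$.

Let $\xi$ be the infimum of such points $x$, with $\xi=b$ if there are none. Then $\xi>a$, since $\int_a^b(q-h)=0$. Within $(a,b)$, the inequality $\Lambda_h>W_h$ holds to the left of $\xi$ and fails to the right. By \eqref{eq:down}, the two measures in (a) agree on $(x,\infty)\times(-\infty,k]$ for all $k<x$ with $x$ outside a countable set. Hence they are equal.

(b), (c) Put $\phi(x)=\eta_x((-\infty,x])$. By \eqref{eq:down}, $\phi(x)\leq M(x)\leq\epsilon$. For $h>\phi(x)$ we have $k(h)>x$, and the first-order condition reads $F_\nu(k(h))=F_\mu(x)+h$. Hence, almost surely,
\[
\{X>x,\ Y>x\}=\{F_\nu(Y)>F_\mu(x)+\phi(x)\}:
\]
the first event is contained in the second, and they have the same probability. For (b), use rational $x\downarrow X$. For (c), use a rational $x\in(X,X')$.
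\end{proof}

Fix partitions $\Pi_n$ with mesh $|\Pi_n|\to0$, and write $X^n=X^{\Pi_n}$. Let $N^n$ be the restriction of the jump measure of $X^n$ to downward jumps.

\begin{cor}\label{cor:N}
$N^n\to N$ weakly.
\end{cor}
\begin{proof}
It suffices to find a convergent subsequence within any subsequence. For $t\in(t_i,t_{i+1}]$ let $q_t^n=(F_{t_{i+1}}-F_{t_i})/(t_{i+1}-t_i)$. This is a time average of $q$. So $q^n\to q$ in $L^1_{loc}([0,1]\times\R)$, and $\int\Var(q_t^n)dt\leq\int\Var(q_t)dt$.

Along a subsequence, $q_t^n\to q_t$ in $L^1_{loc}$ for almost every $t$, and then $\liminf\Var(q_t^n)\geq\Var(q_t)$. The two inequalities give $\Var(q_t^n)\to\Var(q_t)$ in $L^1(dt)$, hence almost everywhere along a further subsequence. Lemma \ref{lem:cont} and bounded convergence yield
\[
\sum_i\delta_{t_{i+1}}\otimes N^{F_{t_{i+1}}-F_{t_i}}\longrightarrow N .
\]
By Proposition \ref{prop:one}(a), $N^n$ is obtained from the left side by moving $b$ to $\xi\in(a,b]$. The joint measures of $(t,b,a,\xi)$ are tight, and $F_t(\xi)=F_t(b)$ under any limit. By Lemma \ref{lem:supp} and (A1), this forces $\xi=b$.
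\end{proof}

\section{The geometric construction of $X$}\label{sec:constr}
\subsection{Streamlines}
\begin{defn}\label{def:adm}
A c\`adl\`ag process $Z$ with marginals $(\mu_t)$ is \emph{admissible} if its jump measure is $N$ and its paths are non-decreasing between jumps. Two processes $Z,Z'$, taken independent, \emph{do not cross} if for all $s<t$
\[
\Prob[(Z_s-Z_s')(Z_t-Z_t')<0,\ \text{neither process jumps in }(s,t]]=0 .
\]
A process is \emph{ordered} if two independent copies of it do not cross.
\end{defn}

An admissible process has an integrable number of jumps and no fixed time of discontinuity. So it suffices to check crossing at rational times. Write $Z^\uparrow_t=Z_t-Z_0-\sum_{s\leq t}(Z_s-Z_{s-})$, which is continuous and non-decreasing. The next lemma identifies $j$ as the upward flux.

\begin{lem}\label{lem:flux}
If $Z$ is admissible and $g\geq0$ is Borel, then $\E\int g(t,Z_t)\,dZ_t^\uparrow=\iint g(t,x)j_t(x)\,dx\,dt$.
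\end{lem}
\begin{proof}
Let $f'$ be continuous with compact support. Take expectations in
\[
f(Z_t)-f(Z_s)=\int_s^tf'(Z_r)\,dZ_r^\uparrow-\sum_{s<r\leq t}\int_{Z_r}^{Z_{r-}}f'(x)\,dx .
\]
The left side has mean $-\int_s^t\!\int f'q_r\,dx\,dr$. By Lemma \ref{lem:sun}(a), the sum has mean $\int_s^t\!\int f'M_r\,dx\,dr$. This proves the claim for $g=I_{(s,t]}\otimes f'$, and these functions determine the measure.
\end{proof}

Call a continuous $\gamma:[s,t]\to\R$ an \emph{arc} if $\alpha+\beta$ does not charge its graph. For $s\leq r<r'\leq t$ put
\[
e(r,r')=F_{r'}(\gamma_{r'})-F_r(\gamma_r)-\int_r^{r'}M_v(\gamma_v)\,dv .
\]
The arc is a \emph{streamline} if $e\equiv0$.

The marginals are atomless, so by Fubini's theorem $\alpha+\beta$ almost surely does not charge the graph of an admissible process. Its restrictions to jump-free intervals with rational endpoints are therefore arcs. We say that the process \emph{follows streamlines} if almost surely all of them are streamlines.

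\begin{lem}\label{lem:cross}
Let $Z$ and $Z'$ be admissible.
\begin{enumerate}
\item[(a)] If $Z$ and $Z'$ do not cross, then $Z'$ follows streamlines.
\item[(b)] If $Z$ is ordered and $Z'$ follows streamlines, then $Z$ and $Z'$ do not cross.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an arc $\gamma$. By Lemma \ref{lem:sun}(a), $e(r,r')$ is the mean of
\begin{equation}\label{eq:count}
I_{\{Z_{r'}<\gamma_{r'}\}}-I_{\{Z_r<\gamma_r\}}-\#\{v\in(r,r']:Z_v<\gamma_v<Z_{v-}\}.
\end{equation}
Let $d(r,r')$ be the probability that $Z$ has no jump in $(r,r']$, is above $\gamma$ at time $r$, and is below it at time $r'$. Define $u(r,r')$ in the same way with the sides exchanged. The event that there is no jump in $(r,r']$ contributes $d-u$ to the mean of \eqref{eq:count}.

On the complementary event, \eqref{eq:count} is bounded in absolute value by twice the number of jumps in $(r,r']$. Almost surely no jump starts or ends on $\gamma$. So \eqref{eq:count} vanishes on every sufficiently short interval that contains a jump. By dominated convergence, along partitions $(r_i)$ of any subinterval with mesh tending to zero,
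\begin{equation}\label{eq:balance}
\sum_i\big|(e-d+u)(r_i,r_{i+1})\big|\longrightarrow0 .
\end{equation}

(a) For almost every arc $\gamma$ of $Z'$ we have $d=u=0$ at all rational times. Since $e$ is additive and continuous, \eqref{eq:balance} gives $e\equiv0$.

(b) Let $\gamma$ be a streamline. As $Z$ is ordered, $d(r,r')u(r,r')=0$ for all $r<r'$. Hence $d+u=|d-u|$, and \eqref{eq:balance} gives $\sum_i(d+u)(r_i,r_{i+1})\to0$. A path that changes side over an interval does so over one of its subintervals, since ties at fixed times have probability zero. Therefore $d=u=0$. Now integrate over the arcs of $Z'$.
\end{proof}

\subsection{The flow}
We show next that an ordered process moves deterministically between jumps. The delicate case is the moment of landing, because $\alpha$ may be concentrated on a curve from which streamlines branch.

\begin{prop}\label{prop:flow}
Let $Z$ be admissible and ordered. There are Borel functions $\Psi_t(r,x)$, $t\in\Q\cap(0,1]$, with the following property. Almost surely, $Z_t=\Psi_t(r,Z_r)$ for every rational $t$ and every real $r<t$ such that $Z$ has no jump in $(r,t]$.
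\end{prop}
\begin{proof}
Fix rational $t$ and $y$. For $r<t$ let $E_r^\pm$ be the event that $Z$ has no jump in $(r,t]$ and $\pm(Z_t-y)>0$. The essential supremum of $Z_r$ on $E_r^-$ lies in $[-\infty,y]$ and is non-decreasing in $r$. Let $\sigma=\sigma_{t,y}$ be its right-continuous version. We claim that almost surely, for all $r<t$,
\begin{equation}\label{eq:sep}
Z_r\leq\sigma(r)\ \text{ on }E_r^-,\qquad Z_r>\sigma(r)\ \text{ on }E_r^+ .
\end{equation}
Then $\Psi_t(r,x)=\sup\{y\in\Q:x>\sigma_{t,y}(r)\}$ has the required property.

The first inequality follows by approximating $r$ from above by rationals. Since $Z$ is ordered, the same approximation gives $Z_r\geq\sigma(r)$ on $E_r^+$. It remains to exclude equality. At a fixed time, such as $r=0$, equality has probability zero by (A1).

\emph{Case 1: $r>0$ is not a jump time.} The path then belongs to $E_{r_0}^+$ for some rational $r_0<r$. Fix $r_0$, and take a typical path $\omega\in E_{r_0}^+$ with $\omega_r=\sigma(r)$ for some $r\in(r_0,t)$. Since $Z$ is ordered, almost every $\omega'\in E_{r_0}^+$ with $\omega'_{r_0}<\omega_{r_0}$ satisfies $\sigma\leq\omega'\leq\omega$ on $[r_0,t)$. In particular $\omega_r'=\sigma(r)$. As $\mu_r$ is atomless, these paths $\omega'$ form a null set. So $\omega_{r_0}$ is at most the essential infimum of $Z_{r_0}$ on $E_{r_0}^+$. As $\mu_{r_0}$ is atomless, such paths $\omega$ form a null set too.

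\emph{Case 2: $r$ is a jump time.} Then $r$ is the last jump time $\tau$ before $t$. Let $E$ be the event that $\tau$ exists, $Z_t>y$ and $Z_\tau=\sigma(\tau)$. Put $m=\Prob[E,\ \tau\in\cdot\,]$. By Lemma \ref{lem:sun}(d),
\begin{equation}\label{eq:rest}
j_r(\sigma(r)+)=0\quad\text{for $m$-almost every }r.
\end{equation}
Fix $r_1<r_2<t$. On $E\cap\{r_1<\tau<r_2\}$ the function $Z-\sigma$ vanishes at $\tau$ and is almost surely positive at $r_2$. On $[\tau,r_2]$ the path $Z$ is continuous, and both $Z$ and $\sigma$ are non-decreasing. Hence, for $0<\delta<Z_{r_2}-\sigma(r_2)$,
\[
\int_{r_1}^{r_2}I_{\{\sigma(r)<Z_r<\sigma(r)+\delta\}}\,dZ_r^\uparrow\geq\delta .
\]
By Fatou's lemma, Lemma \ref{lem:flux} and the boundedness of $j$,
\[
m((r_1,r_2))\leq\lim_{\delta\downarrow0}\int_{r_1}^{r_2}\frac1\delta\int_{\sigma(r)}^{\sigma(r)+\delta}j_r(x)\,dx\,dr=\int_{r_1}^{r_2}j_r(\sigma(r)+)\,dr,
\]
where the integrands are zero if $\sigma(r)=-\infty$. Thus $m\leq j_r(\sigma(r)+)\,dr$. Together with \eqref{eq:rest} this gives $m=0$.
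\end{proof}

\subsection{The jump rule}
\begin{lem}\label{lem:hazard}
Let $Z$ be an admissible supermartingale or submartingale. The process $n$ that counts its jumps has compensator $\int\kappa_t(Z_{t-})\,dZ_t^\uparrow$. If $Z$ is a supermartingale, then it is a local martingale.
\end{lem}
\begin{proof}
Let $\tilde n$ be the compensator of $n$. Abbreviate $\kappa=\kappa_t(Z_{t-})$, and put $\ell=\kappa^{-1}I_{\{\kappa>0\}}$. By Lemma \ref{lem:sun}(c), at each jump $\kappa>0$ and the jump has size $-\ell$. So $Z=Z_0+Z^\uparrow-\int\ell\,dn$, and $\kappa\ell=1$ almost everywhere for $d\tilde n$.

The predictable part in the Doob--Meyer decomposition of $Z$ is $Z^\uparrow-\int\ell\,d\tilde n$, and it is monotone. Integrating $\kappa$ against it, we find that $\int\kappa\,dZ^\uparrow-\tilde n$ is monotone in the same direction. By Lemmas \ref{lem:flux} and \ref{lem:sun}(c), $\E\int_0^1\kappa\,dZ^\uparrow$ is the mass of $N$, which equals $\E[\tilde n_1]$. Hence $\tilde n=\int\kappa\,dZ^\uparrow$.

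The predictable part of $Z$ is therefore $\int I_{\{\kappa=0\}}dZ^\uparrow$. It is non-decreasing, so for a supermartingale it vanishes.
\end{proof}

\begin{prop}\label{prop:unique}
There is at most one law of an admissible, ordered process that is a supermartingale or a submartingale. Such a process is strong Markov.
\end{prop}
\begin{proof}
Take two such processes. By Lemma \ref{lem:cross}(a) each follows streamlines, and by Lemma \ref{lem:cross}(b) they do not cross. So the average of their laws is admissible and ordered. Proposition \ref{prop:flow} then provides functions $\Psi_t$ that serve for both.

Let $t>r$ be rational. Suppose that $v\mapsto\Psi_v(r,x)$, $v\in\Q\cap(r,t]$, extends to a continuous non-decreasing function $\gamma$ on $[r,t]$ with $\gamma_r=x$. In that case put $K_t(r,x)=\int_r^t\kappa_v(\gamma_v)\,d\gamma_v$. Otherwise put $K_t(r,x)=\infty$.

Let $Z$ be either process. Let $T$ be a stopping time and $T'$ the first jump time after $T$, with $T'=\infty$ if there is none. We claim that on $\{T<t\}$
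\begin{equation}\label{eq:survival}
\Prob[T'>t\mid\sF_T]=\exp(-K_t(T,Z_T)).
\end{equation}
By Lemma \ref{lem:hazard}, the process $I_{\{T'>v\}}\exp(\int_T^v\kappa\,dZ^\uparrow)$, $v\geq T$, is a local martingale. Before $T'$ the path is given by $\Psi_\cdot(T,Z_T)$. So on the $\sF_T$-measurable event $\{K_t(T,Z_T)\leq k\}$ this local martingale is bounded by $e^k$ up to time $t$, and at time $t$ it equals $I_{\{T'>t\}}\exp K_t(T,Z_T)$. This proves \eqref{eq:survival} where $K_t(T,Z_T)<\infty$. Elsewhere $T'\leq t$ almost surely, because $\int_0^1\kappa\,dZ^\uparrow<\infty$.

Finally $Z_{T'}=R_{T'}(Z_{T'-})$. Thus, given $\sF_T$, the law of the path from $T$ up to and including the next jump is a Borel function of $(T,Z_T)$. This function is the same for all $T$ and for both processes. There are finitely many jumps, so iteration gives the strong Markov property. Taking $T=0$ shows that the two laws agree.
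\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dec}}
We show that every subsequence of $(X^n)$ has a further subsequence that converges to an admissible, ordered process, which is a supermartingale in case (I) and a submartingale in case (II). Proposition \ref{prop:unique} then gives convergence of the whole sequence to a strong Markov limit that does not depend on the partitions. The remaining assertions follow from Lemmas \ref{lem:sun}(c), \ref{lem:cross}(a) and \ref{lem:hazard}.

\emph{Step 1: compactness.} Let $(\tau_k^n,b_k^n,a_k^n)_{k\leq J^n}$ list the downward jumps of $X^n$ in order of time, and write
\[
X_t^n=X_0^n+A_t^n-\sum_{k:\tau_k^n\leq t}(b_k^n-a_k^n)
\]
with $A^n$ non-decreasing. By Corollary \ref{cor:N} the lists are tight. Since $X_0^n$ and $X_1^n$ have fixed laws, $A_1^n$ is tight too. Pass to a subsequence and use Skorokhod's representation. Then, almost surely, $X_0^n\to X_0$, the lists converge to some $(\tau_k,b_k,a_k)_{k\leq J}$, and $dA^n\to dA$ weakly on $[0,1]$.

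\emph{Step 2: the limiting list has mean measure $N$.} By Fatou's lemma its mean measure is at most $N$. Put $U_i=F_{t_i}(X_{t_i}^n)\in[0,1]$. Proposition \ref{prop:one}(b) gives
\begin{equation}\label{eq:speed}
U_{i+1}-U_i\leq L(t_{i+1}-t_i).
\end{equation}
At a downward jump with $F_t(b)-F_t(a)\geq\delta$, \eqref{eq:lip} improves this bound by $\delta$. So a path has at most $(1+L)/\delta$ such jumps. By bounded convergence, the mean measure agrees with $N$ on the open set $\{F_t(b)>F_t(a)\}$. This set carries $N$, by Lemma \ref{lem:supp}.

\emph{Step 3: $dA$ has no atoms.} For continuous $g\geq0$ with compact support, let
\[
V^n(g)=\sum_i\int g(t_{i+1},x)I_{\{X_{t_i}^n\leq x<X_{t_{i+1}}^n\}}\,dx .
\]
In one step, the probability of crossing $x$ upwards equals the probability of crossing it downwards minus $(F_{t_{i+1}}-F_{t_i})(x)$. Corollary \ref{cor:N} and Lemma \ref{lem:sun}(a) therefore give $\E[V^n(g)]\to\iint gj$.

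Fix $\rho>0$ and a small $\delta>0$. Choose $0\leq g\leq1$ equal to one where $|x|\leq\rho$ and $F_t(x)\notin(2\delta,1-2\delta)$, and equal to zero where $|x|\geq\rho+1$ or $F_t(x)\in[3\delta,1-3\delta]$. Consider the event $\Omega_\rho=\{\sup_{n,t}|X_t^n|\leq\rho\}$. We claim that on $\Omega_\rho$
\[
\sup_tdA(\{t\})\leq\liminf_nV^n(g).
\]
Fix $t$ and let $B=\{x:\delta\leq F_t(x)\leq1-\delta\}$. For small $\epsilon$, all upward motion outside $B$ during $[t-\epsilon,t+\epsilon]$ is counted by $V^n(g)$. This time interval splits into at most $J^n+1$ stretches on which $X^n$ is non-decreasing. By \eqref{eq:speed} and \eqref{eq:lip}, on each stretch $F_t(X^n_\cdot)$ increases by $O(\epsilon+|\Pi_n|)$. By (A1), $F_t^{-1}$ is uniformly continuous on $[\delta,1-\delta]$. So the upward distance travelled inside $B$ tends to zero as $n\to\infty$ and then $\epsilon\to0$. This proves the claim.

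By Fatou's lemma, $\E[I_{\Omega_\rho}\sup_tdA(\{t\})]\leq\iint gj$. By Lemma \ref{lem:supp} the right side tends to zero with $\delta$. Finally let $\rho\to\infty$.

\emph{Step 4: conclusion.} By Step 3, $A^n\to A$ uniformly and $A$ is continuous. If $\tau_k=\tau_{k+1}$, it follows that $a_k=b_{k+1}$. The law of $(\tau_k,a_k)$ on this event is then dominated by both $\alpha$ and $\beta$. These are mutually singular by Lemma \ref{lem:sun}(d), so the event is null. Hence $0<\tau_1<\dots<\tau_J<1$ almost surely, and $X^n$ converges in the Skorokhod topology to
\[
X_t=X_0+A_t-\sum_{k:\tau_k\leq t}(b_k-a_k).
\]
This process has jump measure $N$ and no fixed time of discontinuity. The law of $X_t^n$ tends to $\mu_t$ in $W_1$, so $X_t^n\to X_t$ in $L^1$. Thus $X$ is admissible and inherits the supermartingale or submartingale property.

By Proposition \ref{prop:one}(c), two independent copies of $X^n$ keep their strict order as long as neither jumps down. A crossing of two copies of $X$ would contradict this for large $n$. So $X$ is ordered. \qed

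\begin{rem}\label{rem:zero}
The convergence persists if (A1)--(A3) hold only on $[\epsilon,1]$ for every $\epsilon>0$. This covers Brownian and log-normal marginals started from a point. Indeed, as $t\to0$, all supermartingale couplings of $\mu_0$ and $\mu_t$ converge in $W_1$ to the identity, which is the only supermartingale coupling of $\mu_0$ with itself. By Doob's inequality, $\sup_{t\leq2\epsilon}|X_t^n-X_0^n|$ is then small in probability, uniformly in $n$. It remains to apply the theorem on $[\epsilon,1]$, with $\epsilon$ added to the partitions. Adding this point does not affect the law of the chain from the next partition point on.
\end{rem}

\subsection{Supports with gaps}
When mass crosses a gap, its microscopic position can decide where it lands. That position may record the past.

\begin{eg}\label{eg:gaps}
Let $\zeta_0$ be uniform on $\{2,6\}$, and given $\zeta_0$ let $\zeta_1$ be uniform on $\{0,2\zeta_0\}$. Let $\zeta_2=\zeta_1$ unless $\zeta_1=0$, in which case $\zeta_2$ has law $\frac1{10}\delta_{-4}+\frac16\delta_{-2}+\frac{11}{15}\delta_1$. This is a martingale. Let $\theta$ be independent and uniform on $(0,1)$. For $t\in[0,2]$ let $\mu_t$ be the law of $\zeta_k-\theta$, where $k=I_{\{t\geq\theta\}}+I_{\{t\geq1+\theta\}}$. This family increases in convex order, has bounded densities, and is Lipschitz in total variation. We show that $X^\Pi$ does not converge.

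Consider a step from $t$ to $t+\Delta\leq1$. The function $q/\Delta$ of Proposition \ref{prop:one} takes the successive values $0,\frac12,0,\frac14,-\frac14,0$. It passes between them linearly on the cells $(k-t-\Delta,k-t)$, $k=0,2,4,6,12$. Let $0<h<\Delta/2$. Unless $h/\Delta=\frac14+O(\Delta)$, the family $\sI(h)$ has one member $(a,b)$, and $a=-t-\Delta+2h$. Moreover $b>6-t$ if $h<\Delta/4$, and $b<4-t$ if $h>\Delta/4$. Mass that has landed in $(-1,0)$ stays in place until time $1$, because $\mu_t$ increases with $t$ as a measure on $(-\infty,1)$.

Use equal steps $\Delta$ on $[0,1]$. By Proposition \ref{prop:one}(a), the following holds outside an event of probability $O(\Delta)$. A path that lies in $(-1,0)$ at time $1$ has visited $(5,\infty)$ if it is in the left half of its cell. It has stayed below $4$ if it is in the right half.

Now consider a step from $1+t$ to $1+t+\Delta'$. Only the cell $(-t-\Delta',-t)$ moves, and it is sent onto its translates by $-4$, $-2$ and $1$. By \cite[Corollary 1.6]{BJ} each kernel has two points, and here the lower one is non-increasing along the cell. So a left part of the cell jumps by about $-2$, with probability $\frac13+O(\Delta')$. The rest jumps by about $-4$, with probability $\frac15+O(\Delta')$. Mass balance shows that the left part has relative length $\frac12+O(\Delta')$. After this step the mass does not move again.

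Hence $\Prob[\sup X^\Pi>5,\ X_2^\Pi<-4]$ tends to $0$ if $\Delta'=\Delta=1/n$. It tends to $\frac14\cdot\frac12\cdot\frac15$ if $\Delta=1/n$ and $\Delta'=1/(2n)$. Outside the exceptional event, the indicator agrees with a bounded continuous function of $(\sup X^\Pi,X_2^\Pi)$. So the two sequences have no common limit point.
\end{eg}

\section{Optimality and uniqueness}\label{sec:opt}
We now assume (A1)--(A3). The following notion is the continuous-time form of left-monotonicity.

\begin{defn}\label{def:lm}
A c\`adl\`ag process $Z$ is \emph{left-monotone} if:
\begin{itemize}
\item it has an integrable number of jumps, all downward, and is non-decreasing between them;
\item it is ordered;
\item its jump measure is carried by a set $\Gamma$ such that $a'\notin(a,b)$ whenever $(t,b,a),(t,b',a')\in\Gamma$ and $b<b'$.
\end{itemize}
\end{defn}

\subsection{The potential of the jump measure}
For almost every $t$ we have $D_t\geq0$. Since $\int_0^1D_t(k)\,dt=P_1(k)-P_0(k)\to0$ as $k\to-\infty$, Fatou's lemma gives $\liminf_{k\to-\infty}D_t(k)=0$ for almost every $t$. For such $t$ the hull $H_{t,z}$ is non-negative and non-decreasing.

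\begin{lem}\label{lem:hull}
For almost every $t$ and all $k\leq z$,
\[
\int I_{\{b>z\}}(k-a)^+N_t(db,da)=H_{t,z}(k).
\]
For $k=z$ both sides equal $D_t(z)$.
\end{lem}
\begin{proof}
Drop $t$ from the notation. We have $\Lambda_0(z)=D(z)$, so Lemma \ref{lem:sun}(b) gives, for $h\geq0$,
\[
hk+\inf_{r\leq z}\{D(r)-hr\}=h(k-z)+\Lambda_0(z)-\Lambda_h(z)=\int_0^h(k-a_{h'}(z))\,dh'.
\]
The supremum of the left side over $h\geq0$ is $H_z(k)$. As $a_h(z)$ is non-decreasing in $h$, the supremum of the right side is $\int_0^\infty(k-a_h(z))^+dh$. This is the integral in the statement. For $k=z$ it equals $\Lambda_0(z)$.
\end{proof}

Let $Z$ be a c\`adl\`ag supermartingale with marginals $(\mu_t)$. Let $-B$ be its predictable part and $\lambda^k$ its local time at $k$. The submartingale $(k-Z)^+$ is non-negative, hence of class (D). The Meyer--Tanaka formula and localisation give
\begin{equation}\label{eq:tanaka}
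\begin{aligned}
\int_s^tD_r(k)\,dr=\E\Big[&\int_{(s,t]}I_{\{Z_{r-}\leq k\}}dB_r+\tfrac12(\lambda_t^k-\lambda_s^k)\\
&+\sum_{s<r\leq t}\big(I_{\{Z_{r-}>k\}}(k-Z_r)^++I_{\{Z_{r-}\leq k\}}(Z_r-k)^+\big)\Big].
\end{aligned}
\end{equation}
All terms are non-negative. So the downward part of the jump measure of $Z$ has the form $dt\,\tilde N_t$. Put
\[
g_{t,z}(k)=\int I_{\{b>z\}}(k-a)^+\tilde N_t(db,da),\qquad k\leq z .
\]
For almost every $t$, \eqref{eq:tanaka} gives $g_{t,k}(k)\leq D_t(k)$ for rational $k$, and then for all $k$ by lower semi-continuity. The function $g_{t,z}$ is convex, and $g_{t,z}(k)\leq g_{t,k}(k)$. Therefore
\begin{equation}\label{eq:gH}
g_{t,z}\leq H_{t,z}\quad\text{on }(-\infty,z].
\end{equation}
The right derivative of $g_{t,z}$ at $k<z$ is $\tilde N_t(b>z,\,a\leq k)$. By Lemma \ref{lem:hull}, equality in \eqref{eq:gH} for almost all $z$ and $k$ thus implies $\tilde N_t=N_t$.

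\subsection{Strong Markov optimisers}
Applying the strong Markov property when two independent paths meet is a device of Hobson \cite{Ho98} and Lowther \cite{Lo}. Here we combine it with the mass balance along streamlines.

\begin{lem}\label{lem:sm}
Let $Z$ and $Z'$ be admissible. If $Z$ is strong Markov and $Z'$ follows streamlines, then they do not cross.
\end{lem}
\begin{proof}
We first count meetings. Put $U_t=F_t(Z_t)$ and $U_t'=F_t(Z_t')$. Between jumps, $U'$ is $L$-Lipschitz and $U_t+Lt$ is non-decreasing. Suppose that the paths meet in $(r,r']$ and neither jumps there. Then
\[
|U_r-U_r'|\leq U_{r'}-U_r+3L(r'-r).
\]
Now $U_r'$ is uniform and independent of $Z$. So the conditional probability of such a meeting, given $Z$, is at most twice the right side. Sum over those intervals of a partition on which $Z$ has no jump. The total is at most $2(J+1+3L)$, where $J$ is the number of jumps of $Z$. By Fatou's lemma, the number of meeting times at which neither path jumps is integrable.

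Hence almost every arc $\gamma$ of $Z'$ is a streamline that $Z$ meets an integrable number of times. Fix such a $\gamma$. Almost surely no meeting time is a jump time of $Z$ or an endpoint of the arc. So $Z-\gamma$ has a constant sign just before each meeting, and a constant sign just after it. Let $m^\uparrow$ and $m^\downarrow$ be the mean measures of the meeting times at which $Z$ crosses $\gamma$ upwards and downwards. The mean of \eqref{eq:count} is $(m^\downarrow-m^\uparrow)((r,r'])$. Since $\gamma$ is a streamline, $m^\uparrow=m^\downarrow$.

The successive meeting times are stopping times. If $T$ is one of them, the event that $Z>\gamma$ just after $T$ belongs to $\sF_T$, by right-continuity of the filtration. By the strong Markov property its indicator equals $f(T)$, where $f(r)$ is the $Q_{r,\gamma_r}$-probability of being above $\gamma$ just after $r$. So $m^\uparrow$ is carried by $\{f=1\}$ and $m^\downarrow$ by $\{f=0\}$. Being equal, both measures vanish.
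\end{proof}

\subsection{Proof of Theorem \ref{thm:char}}
(i) This is \eqref{eq:gH} together with Lemma \ref{lem:hull}.

(ii) By \eqref{eq:c}, $c(x,y)\leq0$ for $y>x$, with strict inequality if $c$ is strict. For $y<x$,
\[
c(x,y)=\iint_{k<z}I_{\{x>z\}}(k-y)^+w(z,k)\,dz\,dk .
\]
The inequality follows by integrating \eqref{eq:gH} against $w$ and over time. If $c$ is strict, equality forces $Z$ to have no upward jumps, and it forces equality almost everywhere in \eqref{eq:gH}. Then $Z$ has jump measure $N$. The converse is clear.

(iii) Let $Z$ have jump measure $N$. By Lemma \ref{lem:hull} with $z=k$, the downward jumps alone account for the left side of \eqref{eq:tanaka}. So $B=0$, and $\lambda^k=0$ for every $k$. By the occupation times formula, $Z$ is a purely discontinuous local martingale. It has finitely many jumps, all downward. It is therefore $Z_0$ plus the sum of its jumps plus a non-decreasing predictable process. The latter is continuous, because the jumps of a local martingale have predictable projection zero. Thus $Z$ is admissible.

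Suppose also that $Z$ is strong Markov. By Lemma \ref{lem:sm}, $Z$ and $X$ do not cross. By Lemma \ref{lem:cross}(a), $Z$ follows streamlines. A second application of Lemma \ref{lem:sm}, with $Z'$ a copy of $Z$, shows that $Z$ is ordered. By Proposition \ref{prop:unique} it has the law of $X$.

(iv) The sets $\{M_t>h\}$ decrease in $h$, so any two of their components are nested or disjoint. Hence $X$ is left-monotone.

Conversely, let $Z$ be left-monotone and a local martingale. In \eqref{eq:tanaka} only the downward jumps remain. So for almost every $t$ we have $g_{t,k}(k)=D_t(k)$ for rational $k$. As $\tilde N_t$ is finite, both sides are right-continuous in $k$, and the identity holds for all $k$.

Fix such a $t$ for which $\tilde N_t$ is carried by the section of $\Gamma$, and fix $z$. Let $(t,b',a')\in\Gamma$ with $a'<z<b'$. No $(t,b,a)\in\Gamma$ satisfies $a<a'<b\leq z$. Hence $g_{t,z}(a')=g_{t,a'}(a')=D_t(a')$. By continuity, $g_{t,z}=D_t$ on the support of $g_{t,z}''$ in $(-\infty,z)$, and the same holds at $z$.

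On each bounded complementary interval, $g_{t,z}$ is a chord of $D_t$, so it dominates $H_{t,z}$. On an unbounded one, $g_{t,z}$ vanishes, and so does $D_t$ at the endpoint; then $H_{t,z}=0$ there. Thus equality holds in \eqref{eq:gH}, and $\tilde N_t=N_t$. So $Z$ is admissible and ordered, and Proposition \ref{prop:unique} applies. \qed

\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:cont}]
The variation is lower semi-continuous on every open interval. Since the total variations converge, the variation of $q^n$ outside a large interval is eventually small. So for each $h>0$ and all large $n$, we have $|q^n|<h$ outside a fixed compact set. Likewise $\Var(q)=\Var(q^+)+\Var(q^-)$, and both terms are lower semi-continuous. Hence $\Var((q^n)^+)\to\Var(q^+)$. In the notation of \eqref{eq:coarea},
\begin{equation}\label{eq:p}
\int_0^\infty p^n(h)\,dh\longrightarrow\int_0^\infty p(h)\,dh .
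\end{equation}

Fix $h>0$ such that $p(h)$ and all $p^n(h)$ are finite, $\{q=h\}$ is a null set, and $\Lambda_\cdot(x)$ is differentiable at $h$ for every rational $x$. Almost every $h$ qualifies. Put $G(x)=\int_0^x(q-h)$ and define $G^n$ in the same way, so that $G^n\to G$ locally uniformly. By the differentiability, $G$ has a unique minimiser on $(-\infty,x]$ for every rational $x$.

Let $(a,b)\in\sI(h)$, and choose a rational $x\in(a,b)$. Then $a$ is the unique minimiser of $G$ on $(-\infty,x]$, and $G>G(a)=G(b)$ on $(a,b)$. Moreover $G$ takes values below $G(a)$ in every right neighbourhood of $b$. Otherwise $a$ and $b$ would both be minimisers on $(-\infty,x']$ for some rational $x'>b$. By the first paragraph, the minimisers of $G^n$ on $(-\infty,x]$ stay bounded. It follows that, for large $n$, the point $x$ lies in an interval $(a^n,b^n)\in\sI^n(h)$, with $a^n\to a$ and $b^n\to b$. Distinct members of $\sI(h)$ give distinct members of $\sI^n(h)$. By Fatou's lemma,
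\begin{equation}\label{eq:lower}
\liminf_n\int f\,dN^{q^n}\geq\int f\,dN^q\quad\text{for all continuous }f\geq0 .
\end{equation}

Suppose that $(a,b)$ contains $l$ of the intervals of $\{q>h\}$. Then $G$ has $l$ strict rises in $(a,b)$, separated by strict falls. For large $n$ the same is true of $G^n$ in $(a^n,b^n)$, which therefore contains at least $l$ intervals of $\{q^n>h\}$. Every other member of $\sI^n(h)$ contains at least one. Hence
\[
\liminf_n\big(p^n(h)-\#\sI^n(h)\big)\geq p(h)-\#\sI(h),
\]
and all these differences are non-negative. Fatou's lemma and \eqref{eq:p} give $\limsup_nN^{q^n}(\R^2)\leq N^q(\R^2)$. Together with \eqref{eq:lower}, this is weak convergence.
\end{proof}

\end{document}
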